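# CICHOŃ'S DIAGRAM, THE REAPING NUMBER AND ARBITRARY LOCALISATION CARDINALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern and Klausner forced $\mathrm{cov}(\mathcal N)=\mathfrak d=\aleph_1$ together with prescribed values of $\mathrm{non}(\mathcal M)\le\mathrm{non}(\mathcal N)\le\mathrm{cof}(\mathcal N)\le2^{\aleph_0}$ and of the localisation cardinals of specially constructed parameters. We allow either order of $\mathrm{non}(\mathcal M)$ and $\mathrm{non}(\mathcal N)$, place the reaping number $\mathfrak r$ anywhere up to the continuum, and prescribe the localisation cardinals of all ground model parameters at once, subject to a condition on finite sets. This condition is necessary whenever $\mathfrak r\ge\mathrm{cof}(\mathcal N)$. For parameters with $f\ge g^{1+\varepsilon}$ it is always necessary and has an explicit form.

## 1. Introduction

Since the invention of forcing, one has been able to ask which values several cardinal characteristics can take at the same time. A full answer consists of a list of constraints and a construction realising everything the list allows. We look for such an answer in the case $\mathrm{cov}(\mathcal N)=\mathfrak d=\aleph_1$. The entries of Cichoń's diagram which remain free are then $\mathrm{non}(\mathcal M)=\mathrm{cof}(\mathcal M)$, $\mathrm{non}(\mathcal N)$, $\mathrm{cof}(\mathcal N)$ and $2^{\aleph_0}$; see [BJ95] for background.

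We add to these the reaping number $\mathfrak r$ (the least size of a family of infinite subsets of $\omega$ which no single set splits) and the localisation cardinals. A *pair* is $\xi=(f_\xi,g_\xi)\in(\omega^\omega)^2$ with $1\le g_\xi<f_\xi$ and $g_\xi\to\infty$. A *$\xi$-slalom* is a sequence of non-empty sets $S(k)\subseteq f_\xi(k)$ with $|S(k)|\le g_\xi(k)$. The cardinal $\mathfrak c_\xi$ is the least size of a family of $\xi$-slaloms such that each $x\in\prod f_\xi$ satisfies $x\in^*S$ for some member $S$. It is uncountable and at most $\mathrm{cof}(\mathcal N)$.

Goldstern and Shelah [GS93] forced $\aleph_1$ many of these cardinals to be different. Continuum many values were obtained in [Kel08] and, for further kinds of characteristics, in [KS12, CKM]. Fischer, Goldstern, Kellner and Shelah [FGKS17] separated the free entries of Cichoń's diagram, and Goldstern and Klausner [GK21] combined this with $\aleph_1$ many localisation cardinals. In these results the parameters have to fit the forcing; in [GK21] they form a "congenial" sequence. The published abstract of [FGKS17] also announces the order $\mathrm{non}(\mathcal N)<\mathrm{non}(\mathcal M)$, whereas [GK21] assumes and uses the opposite order. Section 13 of [GK21] reports an unsuccessful attempt to control $\mathfrak r$ and $\mathfrak u$, and asks whether any further well-known characteristic can be set by a compatible lim sup forcing.

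We set $\mathfrak r$, and we replace congeniality by a condition called *admissibility* (Definition 2.1). To state its explicit form, put

$$F_\xi(n):=\prod_{g_\xi(k)\le n}f_\xi(k),\qquad F^-_\xi(n):=\prod_{g_\xi(k)\le n}\Big\lfloor \frac{f_\xi(k)}{g_\xi(k)}\Big\rfloor,$$

and let $\Phi_\xi(n):=nF_\xi(n)$ and $\Phi^-_\xi(n):=nF^-_\xi(n)$. Call $\xi$ *tame* if some iterate of $\Phi_\xi^-$ eventually dominates $\Phi_\xi$. Every pair with $f_\xi\ge^* g_\xi^{1+\varepsilon}$ for some $\varepsilon>0$ is tame.

**Theorem 1.1.** *Assume* CH. *Let $\Xi$ be any set of pairs, possibly the set of all pairs. Suppose we are given infinite cardinals*

$$\kappa_{\rm nm},\ \kappa_{\rm nn},\ \kappa_\xi\ (\xi\in\Xi)\ \le\ \kappa_{\rm cn}\le\kappa_{\rm ct}\qquad\text{and}\qquad\kappa_{\rm rp}\le\kappa_{\rm ct},$$

*each satisfying $\kappa^{\aleph_0}=\kappa$.*

*(a) If this assignment is admissible, then some poset preserving all cardinals and cofinalities forces:*

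- *(M1)* $\mathrm{cov}(\mathcal N)=\mathfrak d=\aleph_1$,
- *(M2)* $\mathrm{non}(\mathcal M)=\kappa_{\rm nm}$,
- *(M3)* $\mathrm{non}(\mathcal N)=\kappa_{\rm nn}$,
- *(M4)* $\mathrm{cof}(\mathcal N)=\kappa_{\rm cn}$,
- *(M5)* $\mathfrak c_\xi=\kappa_\xi$ *for all* $\xi\in\Xi$,
- *(M6)* $2^{\aleph_0}=\kappa_{\rm ct}$, *and*
- *(M7)* $\mathfrak r=\kappa_{\rm rp}$.

*(b) Suppose that $\kappa_\xi\le\kappa_{\rm rp}$ for all $\xi\in\Xi$, or that all pairs in $\Xi$ are tame. Then admissibility is also necessary for the existence of such a poset.*

*(c) If all pairs in $\Xi$ are tame, then the assignment is admissible iff no $\Phi_\xi$ is eventually dominated by a composition $\Phi_{\zeta_1}\circ\dots\circ\Phi_{\zeta_m}$ with $\zeta_i\in\Xi$ and $\kappa_{\zeta_i}<\kappa_\xi$.*

Every assignment to a congenial sequence is admissible (Observation 11.4), so this contains the consistency result of [GK21, Theorem 1.1].

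After a preparatory ccc extension, we force with a countable support product of

- a lim inf factor, for $\mathrm{non}(\mathcal M)$;
- lim sup factors, for $\mathrm{non}(\mathcal N)$, $\mathrm{cof}(\mathcal N)$ and the $\mathfrak c_\xi$; and
- Silver-like factors, for $\mathfrak r$ and $2^{\aleph_0}$.

This architecture comes from [FGKS17, GK21]. Bigness and halving go back to [RS99], and our fusion argument adapts those of [KS12, FGKS17]. Ramsey norms and the intersection of sets of positive measure along a creature appear in [FGKS17]. Lemma 3.3 (b) is a form of the decisiveness of [KS09]. Section 10 is in the spirit of the partition theorems of [DLT04].

The paper is organised as follows.

- Section 2 defines admissibility and proves the first half of (b).
- Sections 3–6 construct the forcing and prove (M1), (M4) and (M6).
- Sections 7–10 prove (M2), (M5), (M3) and (M7).
- Section 11 treats tame pairs, and section 12 lists what remains open.

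## 2. Admissibility and Why It Is Needed

We write $x\in S$ if $x(k)\in S(k)$ for all $k$, and we compare slaloms coordinatewise. Covering families can be closed under finite changes, so $\in$ and $\in^*$ give the same cardinal.

The following rank counts the steps needed to cut a set down to a slalom, when each step may use a witness for another cardinal.

**Definition 2.1.** A *resource* is a pair or the symbol nn, and $\mathfrak c_{\rm nn}:=\mathrm{non}(\mathcal N)$. Fix a pair $\xi$, a finite set $R$ of resources and $n\ge2$. Let $\mathcal S_0$ consist of the finite subsets of $\prod f_\xi$ which are contained in a $\xi$-slalom. A finite set $Y$ belongs to $\mathcal S_{t+1}$ if one of the following holds.

- **(U)** $Y$ is a union of $n$ members of $\mathcal S_t$.
- **(L)** For some pair $\zeta\in R$, one can assign to each $y\in Y$ a $\zeta$-slalom $h(y)$, with $|h(y)(k)|\le n$ for all $k$, such that $\{y\in Y\mid h(y)\subseteq S\}\in\mathcal S_t$ for every $\zeta$-slalom $S$.
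- **(N)** $\mathrm{nn}\in R$, and some random subset of $Y$ with values in $\mathcal S_t$ contains each given $y\in Y$ with probability at least $1/n$.

Let $\mathrm{rk}_{R,n}(Y)$ be the least $t$ with $Y\in\mathcal S_t$. Write $\xi\preceq R$ if $\mathrm{rk}_{R,n}$ is bounded for some $n$. An assignment as in Theorem 1.1 is *admissible* if there are no $\xi\in\Xi$ and finite $R\subseteq\Xi\cup\{\mathrm{nn}\}$ such that $\xi\preceq R$ and $\kappa_\rho<\kappa_\xi$ for all $\rho\in R$.

For example, if $\sum1/f(k)<\infty$, then $(f,f-1)\preceq\{\mathrm{nn}\}$: take the sequences which differ everywhere from a random point.

Each $\mathcal S_t$ is closed under subsets. Ranks are also local:

$(*_1)$ For each finite $Y$ there is $b$ such that $\mathrm{rk}(Y')\ge\mathrm{rk}(Y)$ whenever $\{y{\restriction}b\mid y\in Y\}\subseteq\{y{\restriction}b\mid y\in Y'\}$.

Indeed, choose $b$ so that restriction to $b$ is injective on $Y$, and every subset of $Y$ outside $\mathcal S_0$ exceeds the width at a coordinate below $b$. Then $Y'$ contains a copy of $Y$ in which the copies of subsets outside $\mathcal S_0$ are again outside $\mathcal S_0$. The same follows for each $\mathcal S_t$ by induction.

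Thus it suffices to consider eventually zero sequences. In (L), only the coordinates with $g_\zeta(k)<n|Y|$ matter. Hence ranks, and the relation $\preceq$, are absolute.

**Lemma 2.2.** *Let $\mathcal C$ be a covering family of $\zeta$-slaloms with $|\mathcal C|<\mathfrak r$, and let $x_i\in\prod f_\zeta$ for $i<\omega$. Then some $S\in\mathcal C$ satisfies $x_i\in^*S$ for all $i$.*

*Proof.* Otherwise, for each $S$ there is $i$ such that $E_S:=\{k\mid x_i(k)\notin S(k)\}$ is infinite. By repeated splitting, partition $\omega$ into sets $A_i$, each meeting every $E_S$ infinitely often. The function which equals $x_i$ on $A_i$ is not covered by $\mathcal C$. ☐

**Theorem 2.3.** *If $\xi\preceq R$ and $\lambda:=\max(\{\aleph_0\}\cup\{\mathfrak c_\rho\mid\rho\in R\})<\mathfrak r$, then $\mathfrak c_\xi\le\lambda$.*

*Proof.* Fix $n$ witnessing $\xi\preceq R$. Call a set *$t$-small* if all its finite subsets are in $\mathcal S_t$. The whole space is $t$-small for some $t$, and $0$-small sets lie in slaloms. So it suffices to cover a given $(t+1)$-small set $Y$ by $\lambda$ many $t$-small sets. Each clause of Definition 2.1 passes to subsets. Hence a single clause, with a single $\zeta$ in case (L), works for all finite $Z\subseteq Y$.

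In case (U), compactness splits $Y$ into $n$ many $t$-small sets.

In case (L), let $h_Z$ be the map for $Z$. Let $h$ be the coordinatewise limit of the $h_Z$ along an ultrafilter containing all sets $\{Z\mid Z\supseteq Z_0\}$. By Lemma 2.2 and finite changes, $\lambda$ many sets $Y_S:=\{y\in Y\mid h(y)\subseteq S\}$ cover $Y$.

To see that $Y_S$ is $t$-small, let $Z_0\subseteq Y_S$ be finite and non-empty. Choose $b$ with $g_\zeta(k)\ge n|Z_0|$ for $k\ge b$. Choose $Z\supseteq Z_0$ such that $h_Z(y)$ and $h(y)$ agree below $b$ for all $y\in Z_0$. Replace $S(k)$ by $\bigcup_{y\in Z_0}h_Z(y)(k)$ for $k\ge b$. The result is a $\zeta$-slalom containing $h_Z(y)$ for all $y\in Z_0$, so $Z_0\in\mathcal S_t$.

In case (N), the closed $t$-small sets form a compact metrisable space, by $(*_1)$. Take finite sets $Y_m\subseteq Y$ with the same restrictions to $m$ as $Y$, and let $\nu$ be a weak limit point of the corresponding distributions. For $y\in Y$ and $b<\omega$, the clopen set $\{Z\mid\exists z\in Z\colon z{\restriction}b=y{\restriction}b\}$ has $\nu$-measure at least $1/n$. Hence so does $\{Z\mid y\in Z\}$. Some set of at most $\mathrm{non}(\mathcal N)$ points meets every $\nu$-positive Borel set, and these points cover $Y$. ☐

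Applied in the extension, this proves the first half of Theorem 1.1 (b).

**Observation 2.4.** Suppose $\mathfrak r=2^{\aleph_0}$. Then $\mathfrak c_\xi$ has uncountable cofinality. Otherwise $\mathfrak c_\xi<\mathfrak r$, and a covering family of that size is a countable union of non-covering families, contradicting Lemma 2.2. The cardinals in (M2)–(M4) and (M6) always have uncountable cofinality. So over a model of GCH, and for $\kappa_{\rm rp}=\kappa_{\rm ct}$, every hypothesis on the cardinals in Theorem 1.1 (a) is necessary.

## 3. The Forcing Factors and Their Bigness

Until the end of section 10, fix an admissible assignment.

For $m\ge2$, an *$m$-system for $\xi$ against $R$* consists of

- a finite set $X\subseteq\prod f_\xi$ of eventually zero sequences, all agreeing at the coordinates with $g_\xi(k)<m$, and
- the restriction of $\mathrm{rk}_{R',m}$ to $\mathcal P(X)$, for some finite $R'\supseteq R$, where $X$ has rank at least $m$.

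If $\xi\not\preceq R$, such systems exist. Take a set of rank at least $m+F_\xi(m)$, split it according to the coordinates in question, and use (U) repeatedly.

**Lemma 3.1.** *In a ccc extension by a poset of size at most $\aleph_1$, there are $m$-systems $X_{\xi,m}$ for all $\xi\in\Xi$ and $m\geq2$, and an increasing function $D$ with $D(n)\ge2^n$, such that:*

*(i) if $\rho\in\Xi\cup\{\mathrm{nn}\}$ and $\kappa_\rho<\kappa_\xi$, then $X_{\xi,m}$ is a system against $\{\rho\}$ for almost all $m$;*

*(ii) for each $\xi$, both $F_\xi(m)\le D(m)$ and $|X_{\xi,m}|\le D(m)$ hold for almost all $m$.*

*Proof.* For each $\xi$, use a Mathias–Prikry-like poset. A condition consists of a finite initial segment of the sequence of systems and a finite set $R$ of resources with values below $\kappa_\xi$. An extension may enlarge $R$ and append systems against $R$. By admissibility, the sequence can always be extended. There are countably many systems, so the poset is $\sigma$-centred. Take the finite support product of these posets, and then add a Hechler real. ☐

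We take this extension as our ground model $V$. It still satisfies CH and the equations $\kappa^{\aleph_0}=\kappa$. (For countable $\Xi$, a diagonalisation replaces the forcing.)

We define constants by recursion on the *level* $j<\omega$, starting with $P_0:=1$:

$$a_j:=4(j+2)!\,P_j,\qquad v_j:=D(a_j)^{a_j},\qquad b_j:=v_j^{a_j},$$

$$K_j:=2^{(j+2)b_j},\qquad\chi_j:=2^{b_j^{K_j}},\qquad B_j:=\chi_j^{(j+2)\chi_j}.$$

Let $m_j(0):=B_j$. Given $m=m_j(i)$ with $i<K_j$, choose $M=m_j(i+1)>m$ such that:

- **(R1)** If $wd\le K_j$, then every colouring of $([M]^d)^w$ with $D(a_jm^{K_j})^{B_j}$ colours is constant on a product $\prod_{l<w}[H_l]^d$ with all $|H_l|=m$.
- **(R2)** If $w\le K_j$, then every subset of $M^w$ of density at least $1/b_j$ contains a product of $w$ sets of size $m$.

All large $M$ have these properties, by the product Ramsey theorem [GRS90] and Erdős's box theorem [Erd64], respectively. Finally, put

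$$N_j:=\max(m_j(K_j),D(B_j)),\qquad P_{j+1}:=P_j\cdot2^{N_j^{K_j+1}}.$$

Informally, $P_j$ bounds the number of possibilities below level $j$, and $N_j$ bounds the size of creatures at level $j$.

**Definition 3.2.** The *creatures* of each *type* are the following non-empty sets $H$.

| Type | Levels $j$ | Creatures | Possibilities |
|---|---|---|---|
| nm | even | $H\subseteq N_j$ | $H$ |
| cn | odd | $H\subseteq N_j$ | $H$ |
| nn | odd | $H\subseteq N_j$ of size $>j$ | $[H]^{j+1}$ |
| $\xi\in\Xi$ | odd, if $X_{\xi,B_j}$ has size $\le N_j$ | $H\subseteq X_{\xi,B_j}$ | $H$ |
| rp | all | $H\subseteq2$ | $H$ |
| ct | all | $H\subseteq j+1$ | $H$ |

For nm, cn and nn, the *rank* of $H$ is the largest $i$ with $|H|\ge m_j(i)$, or $0$ if there is none. For $\xi$, it is given by the system. A creature is *trivial* if it has just one possibility; creatures of positive rank are non-trivial.

The types cn, nn and $\xi$ are the *lim sup types*, and rp and ct are *thin*. The even levels are the *lim inf levels*.

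A *box* at level $j$ is either the set of possibilities of one creature of a lim sup type, or a product of at most $K_j$ creatures of type nm. Its rank is the least rank of these creatures. A *sub-box* is obtained by shrinking them. A box has at most $N_j^{K_j}$ points. For a pair $\zeta$, put

$$I_{\zeta,j}:=\{k\mid a_j\le g_\zeta(k)<a_{j+1}\}.$$

Let $\mu$ denote the usual measure on $2^\omega$.

**Lemma 3.3.** *Let $C$ be a box of type $\mathrm t$ at level $j$, of rank $i\ge2$. Below, $C'$ denotes a sub-box of rank at least $i-1$.*

*(a) Every colouring of $C$ with $B_j$ colours is constant on some $C'$.*

*(b) Let $\zeta\in\Xi$. Suppose that $\mathrm t\in\{\mathrm{nm},\mathrm{nn},\mathrm{cn}\}$, or that $\mathrm t\in\Xi$ and $\kappa_\zeta<\kappa_{\rm t}$. Let $j$ be large enough, depending on $\mathrm t$ and $\zeta$. Then any $a_j$ maps $C\to\prod_{k\in I_{\zeta,j}}f_\zeta(k)$ together take at most $g_\zeta(k)$ values in each coordinate $k$ on some $C'$.*

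*(c) Suppose that $\mathrm t\in\{\mathrm{nm},\mathrm{cn}\}$, or that $\mathrm t\in\Xi$ and $\kappa_{\rm nn}<\kappa_{\rm t}$. Let $j$ be large enough, depending on $\mathrm t$. If the clopen sets $O(\sigma)\subseteq2^\omega$, $\sigma\in C$, have measure at least $\delta\ge2/b_j$, then for some $C'$*

$$\mu\Big(\bigcap_{\sigma\in C'}O(\sigma)\Big)\ge\delta\,2^{-|C|-1}.$$

*Proof.* For $\mathrm t\in\Xi$ we have $C\notin\mathcal S_{i-1}$, so all three clauses of Definition 2.1 fail for $C$ and $\mathcal S_{i-2}$, with $n=B_j$.

(a) This is (R1), or the failure of (U).

(b) For $\mathrm t\in\Xi$, let $h(\sigma)(k)$ be the set of values of the given maps if $k\in I_{\zeta,j}$, and $\{0\}$ otherwise. Use Lemma 3.1 (i) and the failure of (L).

For the other types, let $m:=m_j(i-1)$. Colour $\sigma$ by the values of all the maps at the coordinates with $g_\zeta(k)\le a_jm^{K_j}$. By Lemma 3.1 (ii) and (R1), there is a homogeneous $C'$ with at most $m^{K_j}$ points. At the coordinates just mentioned, the maps take at most $a_j\le g_\zeta(k)$ values on $C'$. At the others, they take at most $a_jm^{K_j}<g_\zeta(k)$ values.

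(c) Let $C(x):=\{\sigma\mid x\in O(\sigma)\}$, and let $\Gamma$ be the set of $x$ for which $C(x)$ contains some $C'$. There are at most $2^{|C|}$ sub-boxes, so it suffices to show $\mu(\Gamma)\ge\delta/2$.

If this fails for $\mathrm t\in\Xi$, then the random set which equals $C(x)$ off $\Gamma$ and $\varnothing$ on $\Gamma$ witnesses (N), a contradiction. For nm and cn, first shrink all sides of $C$ to size $m_j(i)$. The average density of $C(x)$ is at least $\delta$, so the density is at least $\delta/2$ on a set of measure at least $\delta/2$. Now apply (R2). ☐

## 4. Assembling the Poset

Fix disjoint index sets $A_{\rm t}$ of size $\kappa_{\rm t}$, one for each type, with union $A$. A *coordinate* is a pair $(\alpha,j)$, where $j$ is a level of the type of $\alpha$.

**Definition 4.1.** A condition $p\in\mathbb Q$ consists of a countable support $s(p)\subseteq A$ meeting $A_{\rm nm}$, a creature $p(\alpha,j)$ for each coordinate with $\alpha\in s(p)$, and a real *halving parameter* $h^p(j)\ge0$ for each lim inf level $j$.

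At a lim inf level, let $u_j(p)$ be the set of nm-indices with a non-trivial creature, and let $\mathrm{rk}_j(p)$ be the least rank of these creatures. Define the *norm*

$$\|p\|_j:=\frac1{b_j}\log_2\frac{\mathrm{rk}_j(p)-h^p(j)}{|u_j(p)|},$$

read as $0$ if it is undefined or negative. We require:

- Each $u_j(p)$ is finite, each nm-index of $p$ lies in almost all $u_j(p)$, and $\|p\|_j\to\infty$.
- Every other index of $p$ has infinitely many *$n$-large* creatures, for every $n$. This means rank at least $nb_j$ for the lim sup types, size at least $n$ for ct, and size $2$ for rp.

We let $q\le p$ if $s(q)\supseteq s(p)$, every creature of $p$ contains the corresponding creature of $q$, and

$$u_j(q)\supseteq u_j(p)\quad\text{and}\quad h^q(j)\ge h^p(j)$$

hold for almost all lim inf levels $j$. We write $q\le_\ell p$ if the displayed relations moreover hold for all lim inf levels $j\ge\ell$.

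Let $[p]$ be the compact product of the sets of possibilities of the creatures of $p$. To *trivialise* a creature is to replace it by a trivial subcreature.

Call $p$ *modest* if the following two conditions hold:

- At each odd level, at most one creature of a lim sup type is non-trivial, and its rank is at least $b_j$.
- At each lim inf level, either $u_j(p)=\varnothing$ or $\|p\|_j\ge1$.

In that case the non-thin possibilities at level $j$ form a set $C_j(p)$, which is a single point or a box of rank at least $b_j$. Also, $\prod_{i<j}|C_i(p)|\le P_j$.

**Fact 4.2.**

(i) If $\eta$ selects possibilities at finitely many coordinates, then trivialising accordingly gives a condition $p\wedge\eta\le p$. For a fixed finite set of coordinates, these conditions are predense below $p$. So there is a generic point $\dot y=\langle\dot y_\alpha\mid\alpha\in A\rangle$. If $p$ forces it into a clopen subset of $[p]$, that subset is all of $[p]$.

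(ii) We may trivialise finitely many lim inf levels, and finitely many creatures of each other index.

(iii) Every condition has a modest extension with the same support. Trivialise the lim inf levels of norm below $1$, and distribute odd levels among the lim sup indices by bookkeeping.

(iv) Let $p$ be modest. Replacing each box $C_j(p)$ by a sub-box whose rank is smaller by at most $b_j/2$ gives a stronger condition with the same sets $u_j$. At the non-trivial lim inf levels, $\mathrm{rk}_j-h(j)$ was at least $2^{b_j}$, so it is at most halved.

(v) Any index can be added to a condition, using full creatures. This at most doubles almost all $|u_j|$.

**Lemma 4.3.** *$\mathbb Q$ is $\aleph_2$-cc.*

*Proof.* By CH and the $\Delta$-system lemma, among $\aleph_2$ conditions there are two which are isomorphic over the intersection of their supports and have the same halving parameters. Their union has the same $\mathrm{rk}_j$ and at most twice the $|u_j|$, so it is a common extension. ☐

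**Lemma 4.4.** *Let $J$ be a finite interval of levels. For $j\in J$, let $C_j$ be a single point or a box of rank at least $2$, and let $Z_j$ be a function on $\prod_{i\in J}C_i$ with at most $v_j$ values. Then we can shrink the boxes, losing at most one rank each, so that each $Z_j$ depends only on the levels below $j$.*

*Proof.* Go downwards through $J$. When we reach $i$, the functions $Z_j$ with $j\le i$ do not depend on the levels above $i$. Colour $\sigma\in C_i$ by their values at $(\eta,\sigma)$, for all lower possibilities $\eta$. There are at most $v_i^{(i+1)P_i}\le b_i$ colours, so Lemma 3.3 (a) applies. ☐

## 5. Halving and Continuous Reading

Let $\dot\tau$ name an element of $V$. We say that $p$ *reads* $\dot\tau$ if $p\Vdash\dot\tau=Z(\dot y{\restriction}s(p))$ for some continuous map $Z$ from $[p]$ to a discrete set. Such a map depends on finitely many coordinates. Reading passes to stronger conditions. If $p\wedge\eta$ reads $\dot\tau$ for all $\eta$ on some finite set of coordinates, then so does $p$. To read a real is to read all its entries.

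**Theorem 5.1.** *Let $\dot\tau_i$, $i<\omega$, name elements of $V$. Let $p$ be modest, with norm at least $2$ at all lim inf levels $j\ge\ell_0$. Then some modest $q\le p$ reads every $\dot\tau_i$ and has norm at least $1$ at all these levels.*

*Proof.* **Part 1: the fusion.** We construct modest conditions $p=p_0\ge p_1\ge\cdots$, levels $\ell_0<\ell_1<\cdots$, and finite sets $\varnothing=E_0\subseteq E_1\subseteq\cdots$ of thin coordinates. The norms of $p_n$ will be at least $n+2$ from $\ell_n$ on, and $p_n$ will have at most $(n+1)!$ possibilities on $E_n$.

Let $W_n$ consist of $E_n$ and the non-trivial, non-thin coordinates of $p_n$ below $\ell_n$. All later conditions agree with $p_n$ on $W_n$. Below $\ell_n$, they keep its halving parameters and are trivial at all other non-thin coordinates.

At stage $n$, list the pairs $(i,\eta)$ where $i\le n$ and $\eta$ is a possibility on $W_n$. There are at most $(n+2)!P_{\ell_n}\le b_{\ell_n}$ of them. Start with $r:=p_n$. For the $t$-th pair, put $M_t:=n+2-t/b_{\ell_n}$ and change $r$ as follows.

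- *Decision.* Suppose some $r'\le_{\ell_n}r\wedge\eta$ reads $\dot\tau_i$ and has norms at least $M_t$ from $\ell_n$ on. Pass to $r'$, after trivialising its new non-thin coordinates below $\ell_n$ and restoring both the creatures of $r$ on $W_n$ and its halving parameters below $\ell_n$.
- *Halving.* Otherwise, replace $h^r(j)$ by $(\mathrm{rk}_j(r)+h^r(j))/2$ at all lim inf levels $j\ge\ell_n$. This lowers the norm at $j$ by $1/b_j$.

In both cases the norms are afterwards at least $M_t\ge n+1$ from $\ell_n$ on.

After the last step, make $r$ modest by changing only odd levels from $\ell_n$ on. Choose $\ell_{n+1}$ so that the norms are at least $n+3$ from there on. Bookkeeping supplies an index $\alpha_n$, in such a way that every non-nm index which ever appears is supplied infinitely often. If $\alpha_n$ has a lim sup type, choose $\ell_{n+1}$ above an $n$-large creature of $\alpha_n$ at a level $\ge\ell_n$. If it is thin, add a new coordinate of $\alpha_n$ to $E_n$, with its creature shrunk to $n+2$ elements ($2$ for rp). This defines $p_{n+1}$.

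The coordinatewise limit $q$ is a modest condition with the required norms. It is $\le_{\ell_n}$-below every condition occurring as $r$ in stage $n$.

**Part 2: unhalving.** We claim:

$(*_2)$ Let $i\le n$, and let $\eta$ be a possibility on $W_n$. Suppose some $r\le_{\ell_n}q\wedge\eta$ reads $\dot\tau_i$ and has $\mathrm{rk}_j(r)\ge h^r(j)$ at all lim inf levels $j\ge\ell_n$. Then $q\wedge\eta$ reads $\dot\tau_i$.

It suffices to show that the decision case was used for $(i,\eta)$ at stage $n$. Suppose instead that we halved a condition $r_0$. Choose $L$ such that $r$ has norms at least $n+2$ from $L$ on. At each lim inf level $j\in[\ell_n,L)$, reset the halving parameter of $r$ to $h^{r_0}(j)$ and trivialise the creatures with indices outside $u_j(r_0)$.

The resulting $r'$ is stronger than $r$, so it reads $\dot\tau_i$. Also $r'\le_{\ell_n}r_0\wedge\eta$. At the modified levels, $u_j(r')=u_j(r_0)$ and

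$$\mathrm{rk}_j(r')\ge h^r(j)\ge\tfrac12\big(\mathrm{rk}_j(r_0)+h^{r_0}(j)\big).$$

Hence $\|r'\|_j\ge\|r_0\|_j-1/b_j$ there. So the decision case was available, a contradiction.

**Part 3: bigness.** Fix $i$. Call a possibility $\eta$ on $W_n$, for $n\ge i$, *good* if $q\wedge\eta$ reads $\dot\tau_i$. Suppose that some $\eta^*$ on $W_i$ is not good. We shrink $q\wedge\eta^*$ to a condition $q^*$ which has no good possibility on any $W_n$ with $n\ge i$.

Assume this has been achieved for $n$ by shrinking below $\ell_n$. Let $\eta$ range over the remaining possibilities on $W_n$, and $\rho$ over those on $E_{n+1}\setminus E_n$. Colour each $\sigma\in\prod_{\ell_n\le j<\ell_{n+1}}C_j(q)$ by the set of $(\eta,\rho)$ for which $\eta\rho\sigma$ is good. There are at most $2^{a_{\ell_n}}\le v_{\ell_n}$ colours, so Lemma 4.4 gives sub-boxes on which the colour is constant.

If this colour contained some $(\eta,\rho)$, then $q\wedge\eta\rho$ with these sub-boxes would read $\dot\tau_i$. By Fact 4.2 (iv) and $(*_2)$, $\eta$ would be good. So the colour is empty, as desired.

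Each box loses at most one rank, so $q^*$ is a condition. Take $r\le q^*$ deciding $\dot\tau_i$. For large $n$ we have $r\le_{\ell_n}q^*$ and $\mathrm{rk}_j(r)\ge h^r(j)$ from $\ell_n$ on. For any possibility $\eta$ of $r$ on $W_n$, applying $(*_2)$ to $r\wedge\eta$ shows that $\eta$ is good. This is a contradiction. So all possibilities on $W_i$ are good, and $q$ reads $\dot\tau_i$. ☐

Thus $\mathbb Q$ is $\omega^\omega$-bounding, and every countable set of ordinals in the extension is covered by a countable set in $V$. By Lemma 4.3, all cardinals and cofinalities are preserved. By CH, $\mathbb Q$ forces $\mathfrak d=\aleph_1$.

Let $G$ be generic, with generic point $y$. For infinite $A'\subseteq A$, an *$A'$-real* is the value at $y{\restriction}s$ of a Borel function coded in $V$, where $s\in V$ is a countable subset of $A'$. There are at most $|A'|^{\aleph_0}$ such reals, and every real is an $A$-real. This gives our upper bounds.

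For lower bounds we use the following consequence of the countability of supports:

$(*_3)$ Given fewer than $\kappa_{\rm t}$ reals in $V[G]$, there is $\alpha\in A_{\rm t}$ such that each of them is read by some $p\in G$ with $\alpha\notin s(p)$.

We then say that these reals are *read without $\alpha$*. Below such a $p$, finitely many entries of the real can be decided without touching the creatures of $\alpha$.

## 6. Sections of Names and $\mathrm{cof}(\mathcal N)=\kappa_{\rm cn}$

**Lemma 6.1.** *Let $Z_j$, $j<\omega$, be continuous maps from $[p]$ to discrete sets. By shrinking only thin creatures, we can arrange that, for each $j$, at most $j+1$ different functions arise from $Z_j$ by fixing the thin coordinates.*

*Proof.* Choose distinct thin coordinates $e_0,e_1,\dots$, using each thin index of $p$ infinitely often. Choose $e_n$ so that its creature can be shrunk to $n+2$ elements ($2$ for rp), and so that no $Z_j$ with $j<(n+2)!$ depends on it. Shrink accordingly, and trivialise the other thin creatures. ☐

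Let $q$ be modest. A *section* of $Z_j$ over $q$ is a function on $C_j(q)$ obtained from $Z_j$ by fixing all other coordinates within $[q]$.

**Lemma 6.2.** *Suppose that each continuous map $Z_j$ on $[p]$ has at most $D(a_{j+1})$ values. Then there is a modest $q\le p$, with the same support, over which each $Z_j$ has at most $a_j$ sections.*

*Proof.* Make $p$ modest and apply Lemma 6.1. Let $Z'_j$ be the tuple of the at most $j+1$ resulting functions. It is a continuous map on $\prod_iC_i(p)$ with at most $v_{j+1}$ values.

By Lemma 4.4, for any finite set of $j$ we can make each $Z'_j$ depend only on the levels $\le j$, losing at most one rank in each box. By König's lemma, we can do this for all $j$ simultaneously. A section of $Z_j$ is now determined by an entry of $Z'_j$ and a possibility below $j$. So there are at most $(j+1)P_j\le a_j$ sections. Passing to a modest extension does not increase this number. ☐

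**Corollary 6.3.** *$\mathbb Q$ forces (M1), (M4) and (M6).*

*Proof.* Given a name for $x\in2^\omega$, apply Lemma 6.2 to $Z_j:=x{\restriction}a_{j+1}$. Then $Z_j$ takes at most $a_j|C_j(q)|\le a_{j+1}^2$ values on $[q]$. So $x$ is forced into a closed null set coded in $V$, which completes (M1).

The reals $y_\alpha$, $\alpha\in A_{\rm ct}$, are pairwise different by density. Since $|A|^{\aleph_0}=\kappa_{\rm ct}$, (M6) follows.

By Bartoszyński's theorem [BJ95], $\mathrm{cof}(\mathcal N)$ is the least size of a family of sequences $S$ with $|S(n)|\le n+1$ such that every $z\in\omega^\omega$ satisfies $z\in^*S$ for some member. By Lemma 6.1, every $z$ is covered by such an $S$ which is an $(A\setminus(A_{\rm rp}\cup A_{\rm ct}))$-real. Hence $\mathrm{cof}(\mathcal N)\le\kappa_{\rm cn}$.

Conversely, let $S$ be read without $\alpha\in A_{\rm cn}$. In any condition containing $\alpha$, there are arbitrarily large $n$ such that the creature at $(\alpha,2n+1)$ has more than $n+1$ elements. Decide $S(n)$, and choose $y_\alpha(2n+1)$ outside it. Thus $S$ does not cover $n\mapsto y_\alpha(2n+1)$, and $(*_3)$ finishes (M4). ☐

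## 7. $\mathrm{non}(\mathcal M)=\kappa_{\rm nm}$

By the theorem of Bartoszyński and Miller [BJ95], $\mathrm{non}(\mathcal M)$ is the least size of a set of functions in $\omega^\omega$ such that every $z\in\omega^\omega$ agrees infinitely often with one of them.

**Lemma 7.1.** *If $z\in\omega^\omega$ is read without $\alpha\in A_{\rm nm}$, then $z(n)\ne y_\alpha(2n)$ for almost all $n$.*

*Proof.* Work below a condition reading $z$ without $\alpha$, and add $\alpha$ to the support. Apply Lemma 6.2 to $Z_j:=\min(z(j/2),N_j)$ for even $j$, obtaining $q$. No section depends on the coordinate $(\alpha,j)$.

Whenever $\alpha\in u_j(q)$, colour $\sigma\in C_j(q)$ by whether some section takes the value $\sigma(\alpha)$ at $\sigma$. Pass to a homogeneous sub-box by Lemma 3.3 (a). Its $\alpha$-side has more than $a_j$ elements, and the sections take at most $a_j$ values once the other sides are fixed. So the constant answer is "no". The resulting condition forces the claim. ☐

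**Lemma 7.2.** *Every $z\in\omega^\omega$ agrees infinitely often with an $A_{\rm nm}$-real.*

*Proof.* Let $p$ read $z$ by maps $Z_k$. We maintain a finite set $W$ of finished coordinates outside $A_{\rm nm}$, initially empty.

At step $n$, give each possibility $\eta$ on $W$ its own unused number $k_\eta$. Trivialise the unfinished non-nm coordinates on which some $Z_{k_\eta}$ depends. Let $x(k_\eta)$ be the value of $Z_{k_\eta}$ computed from $\eta$, these trivial creatures and the nm-part of the generic. Add the trivialised coordinates to $W$. Also add a further coordinate carrying an $n$-large creature, for the index supplied by bookkeeping.

The limit is a condition. With $x(k):=0$ for unused $k$, the function $x$ is an $A_{\rm nm}$-real. At every step the generic follows some $\eta$, and then $x(k_\eta)=z(k_\eta)$. ☐

Together with $(*_3)$, these lemmata prove (M2).

## 8. $\mathfrak c_\xi=\kappa_\xi$

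**Lemma 8.1.** *$\mathbb Q$ forces $\mathfrak c_\xi\ge\kappa_\xi$.*

*Proof.* For $\alpha\in A_\xi$, define $x_\alpha(k):=y_\alpha(j)(k)$ if $j$ is a level of type $\xi$ and $k\in I_{\xi,j}$. Let $x_\alpha$ be $0$ elsewhere.

A creature of type $\xi$ and positive rank at level $j$ takes more than $g_\xi(k)$ values at some coordinate $k$. Its elements agree where $g_\xi(k)<B_j$, and it has at most $N_j<a_{j+1}$ elements. So $k\in I_{\xi,j}$.

If a $\xi$-slalom $S$ is read without $\alpha$, we can therefore decide $S(k)$ and then force $x_\alpha(k)\notin S(k)$, for arbitrarily large $k$. Now use $(*_3)$. ☐

**Lemma 8.2.** *$\mathbb Q$ forces $\mathfrak c_\xi\le\kappa_\xi$.*

*Proof.* Let $A':=\bigcup\{A_\zeta\mid\zeta\in\Xi,\ \kappa_\zeta\le\kappa_\xi\}$, a set of size $\kappa_\xi$. Given a name for $x\in\prod f_\xi$, we force it to be covered by a slalom which is an $A'$-real.

For almost all $j$, the map $Z_j:=x{\restriction}I_{\xi,j}$ has at most $D(a_{j+1})$ values. Ignoring the other $j$, apply Lemma 6.2 to get $q$. By Fact 4.2 (ii), we may assume that Lemma 3.3 (b), for the pair $\xi$, applies to every box $C_j(q)$ with indices outside $A'$. Apply it to the sections at each such level. This shrinks the box and gives sets $S(k)\in V$ of size at most $g_\xi(k)$ which contain $x(k)$, for $k\in I_{\xi,j}$.

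At any other level, the generic point of $C_j(q)$ is determined by $y{\restriction}A'$. Let $S(k)$ consist of the $k$-th entries of the values of the sections at this point. Then $x(k)\in S(k)$ and $|S(k)|\le a_j\le g_\xi(k)$. ☐

This proves (M5).

## 9. $\mathrm{non}(\mathcal N)=\kappa_{\rm nn}$

**Lemma 9.1.** *$\mathbb Q$ forces $\mathrm{non}(\mathcal N)\ge\kappa_{\rm nn}$.*

*Proof.* Let $\alpha\in A_{\rm nn}$. The reals which are constant on $y_\alpha(j)$ form a set of measure $2^{-j}$. So those which are constant on infinitely many $y_\alpha(j)$ form a null set.

This set contains every $x\in2^\omega$ read without $\alpha$. Indeed, a creature of $\alpha$ of positive rank at level $j$ has at least $2j+1$ elements. After deciding $x{\restriction}N_j$, we can select $j+1$ of them on which $x$ is constant. Now use $(*_3)$. ☐

The proof of the converse treats lim inf and lim sup levels alike. This is why no relation between $\kappa_{\rm nm}$ and $\kappa_{\rm nn}$ is needed.

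**Lemma 9.2.** *Let $A':=A_{\rm nn}\cup\bigcup\{A_\xi\mid\xi\in\Xi,\ \kappa_\xi\le\kappa_{\rm nn}\}$. The $A'$-reals are forced to form a non-null set.*

*Proof.* Every null set is covered by clopen sets $Z_n$ with $\mu(Z_n)\le2^{-n-2}/(n+1)$. Let a modest $p$ read such a sequence, and apply Lemma 6.1. Taking unions over the thin coordinates, we get clopen sets $Z'_n(w)$ of measure at most $2^{-n-2}$, depending continuously on $w\in\prod_jC_j(p)$. Put

$$O_L(w):=2^\omega\setminus\bigcup_{n<L}Z'_n(w),$$

so that $\mu(O_L(w))\ge1/2$.

Call a level *free* if it carries a box with indices outside $A'$. By Fact 4.2 (ii), we may assume that Lemma 3.3 (c) applies at all free levels. Write $w'\sim w$ if $w'$ and $w$ differ only at free levels.

*Claim.* For each $L$, we can shrink the boxes, losing at most $a_j$ ranks at level $j$, so that $\bigcap_{w'\sim w}O_L(w')\ne\varnothing$ for every $w$. Here $w$ and $w'$ range over the shrunken product.

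Only finitely many levels matter, and we go upwards through them. Put $\delta_0:=1/2$ and $\delta_{j+1}:=\delta_j2^{-|C_j(p)|-1}$. Then $2/\delta_j\le2^{2+j+jP_j}\le b_j$.

Let $O^j(w)$ be the intersection of the sets $O_L(w')$, where $w'$ differs from $w$ only at free levels below $j$. We maintain that $\mu(O^j(w))\ge\delta_j$ for every $w$ in the current product. At a level which is not free, there is nothing to do.

At a free level $j$, fix the part $\vartheta$ of $w$ above $j$. Apply Lemma 3.3 (c) to the sets $O^j(\eta,\sigma,\vartheta)$, successively for each of the at most $P_j$ possibilities $\eta$ below $j$. This gives a sub-box $C(\vartheta)$ which works for all $\eta$. There are at most $2^{|C_j(p)|}\le v_{j+1}$ sub-boxes. So by Lemma 4.4 we can shrink the higher boxes, by one rank each, to make $C(\vartheta)$ independent of $\vartheta$. Use this sub-box at level $j$.

Altogether, level $j$ loses at most $j+P_j\le a_j$ ranks. This proves the claim.

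The sets $O_L$ decrease with $L$, and each depends on finitely many levels. By König's lemma, one choice of sub-boxes therefore works for all $L$. It gives a condition $q\le p$ by Fact 4.2 (iv).

Now let $w$ be the generic point of $\prod_jC_j(q)$. The sets $\bigcap_{w'\sim w}O_L(w')$ are non-empty, clopen and decreasing, and they depend continuously on $y{\restriction}A'$ alone. The leftmost point of their intersection is an $A'$-real outside all the $Z_n$. ☐

Since $|A'|=\kappa_{\rm nn}$, this proves (M3).

## 10. $\mathfrak r=\kappa_{\rm rp}$

**Lemma 10.1.** *$\mathbb Q$ forces $\mathfrak r\ge\kappa_{\rm rp}$.*

*Proof.* For $\alpha\in A_{\rm rp}$, let $z_\alpha(k):=\sum_{j\le k}y_\alpha(j)\bmod2$. Let the enumeration of an infinite $X\subseteq\omega$ be read without $\alpha$.

Below any condition, decide an arbitrarily large $k\in X$, choose a non-trivial coordinate $(\alpha,j)$ with $j>k$, and decide some $k'\in X$ with $k'\ge j$. Trivialise the other coordinates of $\alpha$ up to $k'$. Then choose $y_\alpha(j)$ so that $z_\alpha(k)\ne z_\alpha(k')$. Hence $z_\alpha$ splits $X$, and $(*_3)$ applies. ☐

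For the converse, we need to shrink all creatures outside $A_{\rm rp}$ so that infinitely many bits of a given real no longer depend on them. We let an auxiliary forcing choose this shrinking.

**Lemma 10.2.** *Every $x\in2^\omega$ in $V[G]$ is constant on an infinite set which is an $A_{\rm rp}$-real.*

*Proof.* Let a modest $p$, with at least one ct-index, read $x$ by maps $Z_n\colon[p]\to2$.

**Step 1: edges.** Choose distinct ct-coordinates $e_j$, $j<\omega$, using each ct-index of $p$ infinitely often. Do this so that $p(e_j)$ can be shrunk to exactly $(j+2)\chi_j$ elements. Shrink accordingly, and trivialise the other ct-creatures. With $U_j:=p(e_j)\times C_j(p)$, we can regard $Z_n$ as a function $Z_n(u,w)$, where $u\in\prod_jU_j$ and $w$ is the rp-part.

An *edge* at level $j$ is a set $H\times C'\subseteq U_j$, where $|H|=j+2$ and $C'$ is a sub-box which has lost at most one rank. (If $C_j(p)$ is a single point, $C'$ is that point.) Any sequence of edges, together with any strengthening of the rp-part, defines an extension of $p$.

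For a non-empty family $\mathcal H$ of edges, let $\chi(\mathcal H)$ be the least number of colours in a colouring of $U_j$ under which no member of $\mathcal H$ is monochromatic. Let the *rank* of $\mathcal H$ be the largest $i\le K_j$ with $\chi(\mathcal H)>2^{b_j^i}$, or $0$ if there is none. A single edge has rank $0$. Taking products of colourings shows that

$$\chi(\mathcal H\cup\mathcal H')\le\chi(\mathcal H)\chi(\mathcal H').$$

So if a family of rank $i\ge2$ is split into $b_j$ pieces, one of them has rank at least $i-1$.

The family of all edges has rank $K_j$. Indeed, a colouring of $U_j$ with $\chi_j$ colours induces a colouring of $C_j(p)$ with $\chi_j^{|p(e_j)|}=B_j$ colours. Lemma 3.3 (a), followed by the pigeonhole principle on $p(e_j)$, gives a monochromatic edge.

**Step 2: the auxiliary poset.** Define $\mathbb Q^+$ as in Definition 4.1, with the thin indices $A_{\rm rp}$ and just one other index. This index takes the role of an nm-index, but every level is now a lim inf level. Its creatures at level $j$ are the non-empty families of edges, with the above rank, and their members are the possibilities.

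There are at most $2^{|U_j|}\le P_{j+1}/P_j$ edges at level $j$. The proofs of Fact 4.2 (i)–(iv), Lemma 4.4 and Theorem 5.1 use only such bounds on the number of possibilities, the non-triviality of creatures of positive rank, and bigness for $b_j$ colours. They therefore apply to $\mathbb Q^+$.

Let $p^+$ consist of the rp-part of $p$, the full families of edges, and halving parameters $0$. Its norm at level $j$ is $j+2\ge2$. For a sequence $E=\langle E_j\rangle$ of edges and an rp-part $w$, put

$$Y(E,w):=\{n\mid Z_n(\cdot,w)\text{ is constant on }\textstyle\prod_jE_j\}.$$

For each $n$, the statement $n\in Y(E,w)$ is clopen in $(E,w)$. Let $\dot Y$ be the value of $Y$ at the $\mathbb Q^+$-generic point.

**Step 3: $p^+$ does not force $\dot Y$ to be finite.** Suppose it does. Apply Theorem 5.1, with $\ell_0=0$, to a name for a bound on $\dot Y$. We get $q^+\le p^+$ and $n$ such that $q^+\Vdash n\notin\dot Y$, and every family $\mathcal H_j$ of $q^+$ has positive rank. By Fact 4.2 (i), $n\notin Y(E,w)$ at every point of $[q^+]$.

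Fix an rp-part $w$ of such a point. The function $Z_n(\cdot,w)$ depends on finitely many levels, and we go downwards through them. At level $j$, colour $U_j$ by the induced function on $\prod_{i<j}U_i$. There are at most $2^{P_j}\le2^{b_j}<\chi(\mathcal H_j)$ colours, so we can choose a monochromatic $E_j\in\mathcal H_j$. At the remaining levels, choose any $E_j\in\mathcal H_j$. Then $n\in Y(E,w)$, a contradiction.

**Step 4: back to $\mathbb Q$.** Take $r^+\le p^+$ which forces $\dot Y$ to be infinite and reads its enumeration. By Fact 4.2 (i), $Y(E,w)$ is infinite at every point of $[r^+]$, and continuous functions witness this.

Fix any sequence $E$ of edges allowed by $r^+$. Let $q\le p$ be the condition given by $E$ and the rp-part of $r^+$. It forces that $Y:=Y(E,\dot y{\restriction}A_{\rm rp})$ is infinite, and that both $Y$ and $x{\restriction}Y$ are $A_{\rm rp}$-reals. One of the two colour classes of $x{\restriction}Y$ is as required. ☐

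There are at most $\kappa_{\rm rp}$ many $A_{\rm rp}$-reals. This proves (M7) and completes Theorem 1.1 (a).

## 11. Tame Pairs

In this section, powers of the functions $\Phi$, $\Psi$ and $\Omega$ denote iterates. The use of codes extends [GS93, Lemma 1.8]; a related use of list decoding occurs in [MN]. The next lemma is the standard random construction of list-recoverable codes.

**Lemma 11.1.** *Let $(f,g)$ be a pair, and let $I$ be a finite set of coordinates on which $g\le T$. Suppose $\varrho:=\prod_{k\in I}\lfloor f(k)/g(k)\rfloor\ge55$. If $N\ge8T$ and $M\le N\varrho^{1/4}$, then some map $c\colon M\to\prod_{k\in I}f(k)$ sends fewer than $N$ points into any one slalom on $I$.*

*Proof.* Discard the coordinates with $f(k)<2g(k)$, and increase $\varrho$ to the product of the exact ratios. The number of maximal slaloms is at most $\prod(\mathrm ef(k)/g(k))^{g(k)}\le\varrho^{3T}$. A random map sends at least $N$ points into a given slalom with probability at most

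$$\binom MN\varrho^{-N}\le(\mathrm e\varrho^{-3/4})^N\le\varrho^{-N/2}\le\varrho^{-4T}.$$

The union bound finishes the proof. ☐

**Lemma 11.2.** *If $\xi$ is tame and $\xi\preceq R$, then $\Phi_\xi$ is eventually dominated by a composition of functions $\Phi_\zeta$, for pairs $\zeta\in R$.*

*Proof.* Suppose not. Put $\theta(m):=2\prod_{\zeta\in R\setminus\{\mathrm{nn}\}}F_\zeta(m)$ and $\Psi(m):=m\theta(m)$. If $R$ contains a pair, then $\Psi$ is eventually dominated by such a composition. Otherwise $\Psi(m)=2m$. In both cases, tameness implies that no iterate of $\Psi$ eventually dominates $\Phi^-_\xi$.

Fix $n\ge2$ and $t$; we find a finite set outside $\mathcal S_t$. Let

$$\Omega(m):=nm\,\theta(nm)^n\le\Psi^{2n}(m),\qquad d:=2nt+3.$$

Choose $T$ with $\Phi^-_\xi(T)>\Psi^{5d}(T)$, and put $M:=\Psi^d(T)\ge\Omega^t(8T)$. Then

$$F_\xi^-(T)\ge\theta(M)^{4d}\ge(M/T)^4\ge8^4.$$

Lemma 11.1 gives $c\colon M\to\prod f_\xi$ such that $c[Y]\notin\mathcal S_0$ whenever $|Y|\ge8T$.

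We show by induction that $|Y|\ge\Omega^i(8T)$ implies $c[Y]\notin\mathcal S_i$. Let $m:=\Omega^i(8T)$ and $|Y|\ge\Omega(m)$. In case (U) or (N), averaging would give a member of $\mathcal S_i$ containing the images of $m$ points of $Y$, which is impossible.

In case (L), colour $y\in Y$ by the restriction of $h(c(y))$ to the coordinates with $g_\zeta(k)\le nm$. There are at most $\theta(nm)^n$ colours, so $m$ points have the same colour. The coordinatewise union of their slaloms is a $\zeta$-slalom, again contradicting the inductive hypothesis.

Hence $c[M]\notin\mathcal S_t$. As $n$ and $t$ were arbitrary, $\xi\not\preceq R$. ☐

**Lemma 11.3** (ZFC)**.** *If $\zeta_1,\dots,\zeta_l$ are tame and $\Phi_\xi\le^*\Phi_{\zeta_1}\circ\dots\circ\Phi_{\zeta_l}$, then $\mathfrak c_\xi\le\lambda:=\max_i\mathfrak c_{\zeta_i}$.*

*Proof.* Interleave the $\zeta_i$ to form a pair $\zeta$, so that $\mathfrak c_\zeta=\lambda$. Put $\theta(n):=F^-_\zeta(\lfloor n/8\rfloor)$ and $\Psi(n):=n\theta(n)$. Each $\Phi^-_{\zeta_i}$ is eventually dominated by $\Psi^2$. So there are $m,e_0\ge1$ such that $\theta(e_0)\ge2$ and $\Phi_\xi(n)\le\Psi^m(n)$ for $n\ge e_0$. Define

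$$e_{i+1}:=\Psi(e_i),\qquad s_i:=\log_2\theta(e_i).$$

The sequence $s_i$ is non-decreasing and unbounded.

Call a pair of sequences $(f,g)$ *cheap* if $\lambda$ slaloms of width $g$ cover $\prod f$. Cheapness passes to subsequences and to finite unions of index sets, and it ignores finitely many coordinates. If $(f,g)$ and $(g,h)$ are cheap, then so is $(f,h)$, by covering twice (see [GS93, Fact 1.5]).

Let $J$ be the set of $i$ such that some $g_\xi(k)$ lies in $[e_i,e_{i+1})$. For $i\in J$, the product of the corresponding $f_\xi(k)$ is greater than $e_i$ and at most

$$F_\xi(e_{i+1})\le e_{i+m+1}/e_{i+1}\le\theta(e_{i+m})^m.$$

In particular, $\log_2e_i\le ms_{i+m}$ for $i\in J$. By merging these coordinates, it suffices to show that $(e_{i+m+1},e_i)_{i\in J}$ is cheap. For this it suffices that $(e_{i+1},e_i)_{i\in J'}$ is cheap, where $J':=J+\{0,\dots,m\}$.

At most $4m$ indices $i\in J'$ have $s_i$ in a given interval $[x,2x)$. For suppose $i_1<\dots<i_{4m+1}$ do. There is $i\in J$ with $i_{3m+1}-m\le i\le i_{3m+1}$. Then $\log_2e_i\le ms_{i+m}<2mx$. But $i\ge i_1+2m$ gives $\log_2e_i\ge2mx$, a contradiction.

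So $J'$ is a finite union of sets along which $s_i$ at least doubles. Consider an infinite such set $i_0<i_1<\cdots$. The blocks

$$\{k\mid e_{i_{t-1}}/8<g_\zeta(k)\le e_{i_t}/8\}\qquad(t\ge1)$$

are disjoint, and on the $t$-th block the number $\varrho$ of Lemma 11.1 is at least $\theta(e_{i_t})^{1/2}$. Put $w_t:=\lfloor\theta(e_{i_t})^{1/8}\rfloor$. Coding into these blocks shows that $(n_tw_t,n_t)_t$ is cheap for every sequence $n_t\ge e_{i_t}$.

Since $w_t^9\ge\theta(e_{i_t})$ for almost all $t$, nine applications show that $(e_{i_t+1},e_{i_t})_t$ is cheap. ☐

*Proof of the rest of Theorem 1.1.* Let all pairs in $\Xi$ be tame. The condition in (c) implies admissibility, by Lemma 11.2. Admissibility implies the existence of the poset, by (a). The existence of the poset implies the condition in (c), by Lemma 11.3 applied in the extension. So the three statements are equivalent. ☐

**Observation 11.4.** If $f_\xi\ge^*g_\xi^{1+\varepsilon}$, then $F_\xi(n)\le F^-_\xi(n)^m$ for some $m$ and almost all $n$. As $(\Phi^-_\xi)^m(n)\ge nF^-_\xi(n)^m$, the pair is tame. This applies to the members of a congenial sequence [GK21, Definition 3.2].

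Fix a member $\xi$ of such a sequence and finitely many other members $\zeta$. For large $k$, put $n:=g_\xi(k)$. Congeniality gives $\prod_{i<k}f_\zeta(i)\le n$ and $g_\zeta(k+1)>f_\xi(k)$. It also gives $f_\zeta(k)<n$ or $g_\zeta(k)>f_\xi(k)$. Hence $F_\zeta(m)\le n^2$ for all $m\le f_\xi(k)$.

Since $\log f_\xi(k)/\log n\to\infty$, a composition of $t$ such functions $\Phi_\zeta$ sends $n$ to at most $n^{2t+1}<f_\xi(k)\le\Phi_\xi(n)$, for large $k$. By (c), every assignment to the sequence is admissible.

## 12. Limitations and Open Questions

Our models satisfy $\mathrm{cov}(\mathcal N)=\aleph_1$, so we do not answer Question A of [GK21]. We prescribe localisation cardinals only for ground model parameters, so the theorem does not contain the results of [Kel08, KS12, CKM] on continuum many values.

For pairs which are not tame, the necessity of admissibility was proved only when $\mathfrak r$ is large enough. That assumption enters through Lemma 2.2.

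**Question A.** *Does $\xi\preceq R$ imply $\mathfrak c_\xi\le\max_{\rho\in R}\mathfrak c_\rho$ in* ZFC*?*

Lemma 10.2 produces an unsplit family, but it does not produce a base for an ultrafilter.

**Question B.** *Can $\mathfrak u=\kappa_{\rm rp}$ be added to Theorem 1.1?*

## References

[BJ95] T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.

[CKM] M. A. Cardona, L. D. Klausner and D. A. Mejía, *Continuum many different things: localisation, anti-localisation and Yorioka ideals*, arXiv:2110.11614.

[DLT04] C. A. Di Prisco, J. Llopis and S. Todorcevic, *Parametrized partitions of products of finite sets*, Combinatorica 24 (2004).

[Erd64] P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964).

[FGKS17] A. Fischer, M. Goldstern, J. Kellner and S. Shelah, *Creature forcing and five cardinal characteristics in Cichoń's diagram*, Arch. Math. Logic 56 (2017), 1045–1103.

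[GK21] M. Goldstern and L. D. Klausner, *Cichoń's diagram and localisation cardinals*, arXiv:1808.01921.

[GRS90] R. L. Graham, B. L. Rothschild and J. H. Spencer, *Ramsey Theory*, 2nd ed., Wiley, 1990.

[GS93] M. Goldstern and S. Shelah, *Many simple cardinal invariants*, Arch. Math. Logic 32 (1993).

[Kel08] J. Kellner, *Even more simple cardinal invariants*, Arch. Math. Logic 47 (2008).

[KS09] J. Kellner and S. Shelah, *Decisive creatures and large continuum*, J. Symbolic Logic 74 (2009).

[KS12] J. Kellner and S. Shelah, *Creature forcing and large continuum: the joy of halving*, Arch. Math. Logic 51 (2012).

[MN] B. Monin and A. Nies, *Muchnik degrees and cardinal characteristics*, arXiv:1712.00864.

[RS99] A. Rosłanowski and S. Shelah, *Norms on possibilities I: forcing with trees and creatures*, Mem. Amer. Math. Soc. 141 (1999).
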